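# Spatiotemporal Chaos in the Bernoulli Lattice at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time statistics of a lattice of Bernoulli shift maps for arbitrary real couplings of finite range, in any dimension, provided the slope $a$ exceeds a threshold that depends only on the dimension and the range. The coupling need not be integer, weak or invertible. The infinite lattice has a unique natural measure, and its correlations decay like $(K/a)^t$ in time and exponentially in space. The same holds for nonlinear local maps that mix fast enough. On a finite Bernoulli lattice, the local time averages of almost every orbit agree with this measure up to an error exponentially small in the linear size.

## I. INTRODUCTION

Coupled map lattices [1] are among the simplest systems in which chaos in time competes with order in space. Their rigorous theory began with Bunimovich and Sinai [2]. Keller and Liverani [3] proved that a lattice of mixing, piecewise expanding maps has a unique natural measure, with exponentially decaying correlations, if the coupling is weak. Grigoriev and Schuster [4] reached strong coupling by a different route. If the local map is a Bernoulli shift and all coefficients are integers, the lattice is a linear map of a torus, and Fourier analysis yields its invariant density and correlations. This mechanism is arithmetic, and it is lost once a coefficient is not an integer. Here we treat all real couplings, at the price of a large slope.

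We consider the equations

$$x_i^{t+1}=f\Big(\sum_{|u|\le R}c_u\,x^t_{i-u}\Big),\qquad \sum_u|c_u|=1, \tag{1}$$

where $i\in\mathbb Z^d$, $x_i^t\in I=[0,1]$, $R\ge1$ and $|u|=\max_\alpha|u_\alpha|$. The real numbers $c_u$ are otherwise arbitrary. The argument of $f$ ranges over an interval $J$, which is $I$ if all $c_u\ge0$. For $f(z)=az \bmod 1$, eq. (1) reads

$$x^{t+1}=(Ax^t)\bmod 1,\qquad A_{ij}=a\,c_{i-j}, \tag{2}$$

and every nonzero real translation-invariant matrix of range $R$ has this form.

The difficulty is already visible in the chain studied in [4], where $c_0=1-\varepsilon$ and $c_{\pm1}=\varepsilon/2$. A mode of wavenumber $q$ is multiplied by

$$\lambda_q=a(1-\varepsilon+\varepsilon\cos q). \tag{3}$$

For $\varepsilon\ge1/2$ this function has a zero, however large $a$ is. Expanding, neutral and contracting modes then form one continuum, and the coupling has no bounded inverse.

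In Section II we isolate the property of the single map that we need. In Section III we construct the invariant density of the lattice, estimate its correlations and treat finite lattices. In Section IV we compare the results with earlier work and list what remains open.

## II. PROPERTIES OF A SINGLE MAP

Let $\operatorname{Var}g$ be the total variation of $g\in L^1(\mathbb R)$, including the jumps at the ends of its support. Let $P$ be the Frobenius–Perron operator of a nonsingular map $f:J\to I$. Our only assumption on $f$ is that there is a probability density $h$ on $I$ such that

$$\operatorname{Var}h\le H,\qquad \operatorname{Var}\Big(Pg-h\int g\Big)\le\delta\operatorname{Var}g \tag{4}$$

for every $g$ of bounded variation that vanishes outside $J$. The number $\delta>0$ measures the memory left after one step.

For the Bernoulli map with any real $a>0$,

$$Pg(y)=\frac1a\sum_{k\in\mathbb Z}g\Big(\frac{y+k}{a}\Big),\qquad 0<y<1 .$$

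The variation of $Pg$ inside $(0,1)$ is therefore at most $a^{-1}\operatorname{Var}g$. The function $Pg-\int g$ has mean zero on $I$, so its two boundary jumps together do not exceed its interior variation. Hence (4) holds with

$$h=1_I,\qquad H=2,\qquad \delta=2/a. \tag{5}$$

Two nonlinear families also qualify. The first is $f(z)=a\chi(z)\bmod1$ with $\chi\in C^2$ and $\chi'>0$. The change of variables $\chi$ increases the variation by a bounded factor, so (4) holds with $H=2$ and $\delta=O(1/a)$.

For the second, let $J=I$. Let $f_0$ be a piecewise $C^2$ map with finitely many branches, $\inf|f_0'|>1$, and a unique, mixing invariant density $h$. Its operator has a spectral gap on functions of bounded variation [5]. Thus the iterate $f=f_0^k$ satisfies (4) with $H$ independent of $k$ and $\delta$ exponentially small in $k$.

## III. A LATTICE OF STRONGLY COUPLED MAPS

Write (1) as $T=F\Phi$ on $X=I^{\mathbb Z^d}$, where $\Phi x=c*x$ and $F$ applies $f$ at every site. The same letters denote the action on measures. Let $B_L=\{|u|\le L\}$, always with $L\ge1$. A *local function* is a bounded Borel function of finitely many coordinates.

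For a finite signed measure $\sigma$ on a Euclidean space and a vector $v$, put

$$V_v(\sigma)=\sup_{s>0}s^{-1}\|\tau_{sv}\sigma-\sigma\|, \tag{6}$$

where $\tau$ denotes translation and $\|\cdot\|$ the total variation norm. This quantity is subadditive and absolutely homogeneous in both $v$ and $\sigma$, and lower semicontinuous in $\sigma$. It satisfies $V_{\mathcal Lv}(\mathcal L\sigma)\le V_v(\sigma)$ for every linear map $\mathcal L$.

For a signed measure $\nu$ on the lattice and a finite set $W$, let $\|\nu\|_W$ be the norm of the marginal on $W$. Let $V_i(\nu;W)$ be the variation (6) of this marginal along the unit vector $e_i$, $i\in W$. Both increase with $W$. For infinite $W$ we take the supremum over finite subsets, and we omit $W$ when $W=\mathbb Z^d$. Finally, set

$$M_L(\nu)=\max_{i\in B_L}V_i(\nu;B_L).$$

We call $\nu$ *regular* if all $M_L(\nu)$ are finite. Its finite marginals then have densities of bounded variation, and $V_i$ is the integral, over the other coordinates, of the variation in $x_i$ [6]. We call a probability measure *tempered* if $M_L(\nu)=O(\delta^{-L/2R})$ as $L\to\infty$. This class contains Lebesgue measure and all the probability measures used in [3], for which $\sup_LM_L<\infty$.

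Throughout, $K\ge2$ denotes a constant that depends only on $d$, $R$ and $H$. It may be enlarged from line to line, finitely many times. We assume $\delta\le\delta_0(d,R,H)$, where $K^{2R}\delta_0\le1/4$ for the final value of $K$. For the Bernoulli map this means $a\ge a_0(d,R)$. No constant depends on the coupling $c$.

### A. The Coupling Operator

Although $\Phi$ may have no bounded inverse, it always has an inverse with controlled growth in one direction. We claim that there are $\xi\in\mathbb R^d$ with $\|\xi\|_1\le K$ and a real sequence $\gamma$ such that

$$c*\gamma=e_0,\qquad \sum_u|\gamma_u|e^{p(u)}\le K,\qquad p(u)=|u|-\xi\cdot u. \tag{7}$$

Let $\kappa=(2R+1)^d$ and $\ell=2R+\log2\kappa$. For $\zeta=(1,2R+1,\dots,(2R+1)^{d-1})$, the integers $\zeta\cdot u$ with $u\in B_R$ are distinct. Consider the lines

$$y_u(s)=\log|c_u|-s\,\zeta\cdot u,\qquad c_u\ne0 .$$

Their upper envelope has at most $\kappa-1$ corners. One of the $\kappa$ intervals $(2\ell k,2\ell(k+1))$, $0\le k<\kappa$, thus contains no corner, and a single line $y_v$ is maximal on it. The slopes differ by at least one, so at the midpoint $s$ we have $y_v-y_u\ge\ell$ for all $u\ne v$.

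Put $\xi=s\zeta$. Then $\|\xi\|_1\le K$. Also $|c_v|\ge\kappa^{-1}e^{-2R\|\xi\|_1}$, because $y_v(s)$ is maximal and some $|c_u|\ge1/\kappa$.

Since $p$ is subadditive, the norm $\sum|g_u|e^{p(u)}$ is submultiplicative under convolution. Write $c=c_v\,e_v*(e_0+g)$. The norm of $g$ is

$$\sum_{u\ne v}e^{|u-v|}e^{y_u(s)-y_v(s)}\le\kappa e^{2R-\ell}=\tfrac12 .$$

The Neumann series $\gamma=c_v^{-1}e_{-v}*\sum_{k\ge0}(-g)^{*k}$ therefore converges and satisfies (7).

The vector $(\gamma_{k-i})_k$ is mapped by $\Phi$ to $e_i$. Moreover, the restriction of $\Phi x$ to $W$ is a linear function of the restriction of $x$ to $W^+=W+B_R$. The properties of (6) give

$$V_i(\Phi\nu;W)\le\sum_{k\in W^+}|\gamma_{k-i}|\,V_k(\nu;W^+). \tag{8}$$

In particular, $\Phi$ preserves regularity.

Next, let $\Pi_S$ replace the coordinates in $S$ by independent samples from $h$, and write $\Pi_i=\Pi_{\{i\}}$. These operators are commuting projections. For regular $\nu$ on $X$ and $i\in W$,

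$$\|\Pi_S\nu\|_W\le\|\nu\|_{W\setminus S},\qquad V_i(\Pi_S\nu;W)\le V_i(\nu;W\setminus S)\quad(i\notin S), \tag{9}$$

$$V_i(\Pi_i\nu;W)\le H\|\nu\|_W,\qquad \|\nu\|_W\le\tfrac12V_i(\nu;W). \tag{10}$$

The last inequality follows by taking $s=1$ in (6).

Now apply (4) to the density of $\Phi\nu$ on each line parallel to $e_i$, and integrate over the other coordinates. Applying $f$ to those coordinates commutes with $\Pi_i$ and with translation along $e_i$, so it does not increase $V_i$. We obtain

$$V_i\big((1-\Pi_i)T\nu;W\big)\le\delta\,V_i(\Phi\nu;W). \tag{11}$$

By (8), (10) and (11), $T$ preserves regularity.

### B. The Invariant Density

We now prove the main result.

**Theorem 1.** *Assume (4) with $\delta\le\delta_0$. For every coupling in (1) there is a probability measure $\mu$, invariant under $T$ and under lattice translations, with $M_L(\mu)\le K^L$. For every regular signed measure $\nu$ and all $t\ge0$,*

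$$\|T^t\nu-\nu(1)\mu\|_{B_L}\le K^L(K\delta)^t\,M_{L+Rt}(\nu). \tag{12}$$

*The measure $\mu$ is the only tempered invariant measure.*

*Step 1: a bound on the variation.* For a regular probability measure define

$$U_L(\nu)=\max_{i\in B_L}V_i(\nu;B_L)\,e^{\xi\cdot i-L\|\xi\|_1},$$

so that $K^{-L}M_L\le U_L\le M_L$. From (8), (10), (11) and (7),

$$U_L(T\nu)\le H+\delta e^{R\|\xi\|_1}U_{L+R}(\nu)\sum_u|\gamma_u|e^{-\xi\cdot u}\le H+K\delta\,U_{L+R}(\nu).$$

The constants do not depend on $L$, so we can iterate:

$$M_L(T^t\nu)\le K^L\big[1+(K\delta)^tM_{L+Rt}(\nu)\big]. \tag{13}$$

*Step 2: one step in the motion of a defect.* Let $p_+=\max(p,0)$ and

$$[\nu]_j=\sup_iV_i(\nu)\,e^{-p_+(i-j)} .$$

We call a signed measure $\nu$ a *defect at $j$* if $\Pi_j\nu=0$ and $[\nu]_j<\infty$. A defect at $j$ annihilates every function that does not depend on $x_j$, and $\|\nu\|\le[\nu]_j$ by (10). Put

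$$b=\max_{B_R}p\ge0,\qquad S=\{u:p(u)\le b\}\supset B_R .$$

We claim that for every defect $\nu$ at $j$ there are defects $\nu_l$ at the sites $l\in j+S$ such that, for all local $\phi$,

$$T\nu(\phi)=\sum_l\nu_l(\phi),\qquad [\nu_l]_l\le K_1\delta\,e^{K_1|l-j|}[\nu]_j . \tag{14}$$

Here $K_1=K_1(d,R,H)$ is fixed. The sum is finite, because $\nu_l(\phi)=0$ unless $\phi$ depends on $x_l$.

We may take $j=0$ and $[\nu]_0=1$. Enumerate $S$ in order of nondecreasing $|u|$. Let $S_l$ be the set of sites of $S$ that come after $l$, and define

$$W_l=\mathbb Z^d\setminus S_l,\qquad \nu_l=\Pi_{S_l}(1-\Pi_l)T\nu .$$

Clearly $\Pi_l\nu_l=0$. The sum of the $\nu_k$ up to $k=l$ telescopes to $\Pi_{S_l}T\nu-\Pi_ST\nu$. The first term agrees with $T\nu$ on $\phi$ once $|l|$ is large. The second vanishes: if $\psi$ does not depend on the sites of $S\supset B_R$, then $\psi\circ T$ does not depend on $x_0$. This proves the identity in (14).

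For the estimate, note that a site $i\in W_l$ either lies outside $S$, where $p>0$, or has $|i|\le|l|$. Hence $p\ge-K|l|$ on $W_l$, and by subadditivity $p\ge-K|l|-b$ on $W_l^+$. It follows that $p_+\le p+K|l|+b$ on $W_l^+$. For $i\in W_l$, eqs. (8) and (7) now give

$$V_i(\Phi\nu;W_l)\le e^{K|l|+b}\sum_k|\gamma_{k-i}|e^{p(k-i)+p(i)}\le Ke^{K|l|}e^{p(i-l)}. \tag{15}$$

In the last step we used $p(i)\le p(i-l)+p(l)$ and $p(l)\le b$.

Taking $i=l$ in (15) and using (9)–(11), we find

$$\|\nu_l\|\le\tfrac12V_l\big((1-\Pi_l)T\nu;W_l\big)\le K\delta e^{K|l|}.$$

For an arbitrary site $i$, split $\nu_l=\Pi_i\nu_l+(1-\Pi_i)\nu_l$. The first part has $V_i\le H\|\nu_l\|$. The second part is zero if $i\in S_l$. If $i\in W_l$, it equals $\Pi_{S_l}(1-\Pi_l)(1-\Pi_i)T\nu$, whose variation $V_i$ is at most $2\delta V_i(\Phi\nu;W_l)$ by (9) and (11). Altogether,

$$V_i(\nu_l)\le K\delta e^{K|l|}\big(1+e^{p(i-l)}\big),$$

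which completes the proof of (14).

*Step 3: summing over paths.* Let $\phi$ depend only on $B_L$, with $|\phi|\le1$, and let $\nu$ be a defect at $j$. Applying (14) $t$ times writes $T^t\nu(\phi)$ as a finite sum over paths $j=j_0,j_1,\dots,j_t$, with steps $u_s=j_s-j_{s-1}\in S$ and endpoint $j_t\in B_L$. Each path contributes at most

$$[\nu]_j(K_1\delta)^t\exp\Big(K_1\sum_s|u_s|\Big).$$

Long steps are expensive, but a path cannot make many of them. Indeed, on $S$ we have $|u|\le\xi\cdot u+b$, and so

$$K_1|u|\le(K_1+1)(\xi\cdot u+b)-|u| .$$

The linear terms telescope to $\xi\cdot(j_t-j)\le\|\xi\|_1(L+|j|)$. The remaining factors $e^{-|u_s|}$ are summable over all paths, with total at most $K^t$. Therefore

$$|T^t\nu(\phi)|\le K^{L+|j|}(K\delta)^t[\nu]_j. \tag{16}$$

*Step 4: loss of memory.* Let $\nu$ be regular with $\nu(1)=0$, and put $Q=B_{L+Rt}$. Since $\phi\circ T^t$ depends only on $Q$, we may replace $\nu$ by $\Pi_{Q^c}\nu$. Enumerate $Q$, and let $Q_j$ be the set of sites after $j$. Then

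$$\Pi_{Q^c}\nu=\sum_{j\in Q}\Pi_{Q^c\cup Q_j}(1-\Pi_j)\nu .$$

The $j$th term is a defect at $j$. By (9) and (10), all its variations are at most $(2+H)M_{L+Rt}(\nu)$. We apply (16) to each term and absorb both $|Q|$ and $K^{|j|}\le K^{L+Rt}$ into the constants:

$$\|T^t\nu\|_{B_L}\le K^L(K\delta)^tM_{L+Rt}(\nu)\qquad\text{if }\nu(1)=0. \tag{17}$$

*Step 5: the limit.* Let $\mu^0$ be the product measure with density $h$, and let $\mu^t=T^t\mu^0$. By (13), $M_L(\mu^t)\le K^L$ for all $t$. Eq. (17) with $\nu=\mu^1-\mu^0$ gives $\|\mu^{t+1}-\mu^t\|_{B_L}\le K^L(K\delta)^t$.

The marginals of $\mu^t$ thus converge in norm. By Kolmogorov's extension theorem they define a probability measure $\mu$, with

$$\|\mu-\mu^t\|_{B_L}\le K^L(K\delta)^t. \tag{18}$$

The convergence holds on all local functions, and $\phi\circ T$ is local whenever $\phi$ is. Hence $T\mu=\mu$, even though $T$ may be discontinuous. Translation invariance and the bound $M_L(\mu)\le K^L$ pass to the limit, so $\mu$ is tempered.

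Applying (17) to $\nu-\nu(1)\mu$, and using $|\nu(1)|\le M_{L+Rt}(\nu)$, gives (12). For tempered $\nu$, the right side of (12) is $O\big((K\delta^{1/2})^t\big)$ and tends to zero. This proves uniqueness. ∎

Eq. (18) determines the invariant density on any box, to any order in $\delta$, by a finite-dimensional integral.

Suppose that $A$ in (2) is an integer matrix. Laurent polynomials have no zero divisors, so $A^Tk\ne0$ for every finitely supported integer vector $k\ne0$. Lebesgue measure is then invariant, and $\mu=\mu^0$. This is the constant density of [4].

### C. The Spatiotemporal Correlations

Let $\phi$ and $\psi$ depend only on $B_L$, and let $\phi_r$ be the translate of $\phi$ by $r$. Define

$$G(r,t)=\mu(\psi\cdot\phi_r\circ T^t)-\mu(\psi)\mu(\phi).$$

The choice $\psi=\bar\phi=e^{2\pi ix_0}$ gives the connected part of the correlation function introduced in [4]. Lipschitz constants refer to the $\ell^1$ distance.

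**Theorem 2.** *Under the assumptions of Theorem 1, if $|\phi|\le1$ and $\|\psi\|_\infty+\operatorname{Lip}\psi\le1$, then*

$$|G(r,t)|\le K^L(K\delta)^{\max\{t,\ \lfloor(|r|-2L)/3R\rfloor\}}. \tag{19}$$

*Moreover, for every tempered $\nu$, the time averages of all continuous functions converge to their $\mu$-averages for $\nu$-almost every initial state.*

Extend $\psi$ outside the cube with the same bounds. Directly from (6), on any finite set of sites containing $B_L$,

$$V_v(\psi\sigma)\le\|\psi\|_\infty V_v(\sigma)+\operatorname{Lip}\psi\,\|v\|_1\|\sigma\|. \tag{20}$$

Put $D=\max(|r|-2L,0)$. If $D\le3Rt$, then $\phi_r$ depends only on $B_{3L+3Rt}$. We apply (12) on this box to $\nu=\psi\mu$. By (20), $M_{3L+4Rt}(\psi\mu)\le K^{L+t}$, and so $|G|\le K^L(K\delta)^t$.

If $D>3Rt$, let $s=\lfloor D/3R\rfloor\ge t$. The boxes $B_{L+Rs}$ and $r+B_{L+Rs+Rt}$ are disjoint, so $\psi$ and $\phi_r\circ T^t$ are independent under $\mu^s$. Both depend only on $B_{3L+2D}$. By (18), replacing $\mu$ by $\mu^s$ costs at most $K^{3L+2D}(K\delta)^s$. Since $D<3R(s+1)$, this proves (19).

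For the time averages, let $\phi$ be local and Lipschitz with $\mu(\phi)=0$. By (13), the measures $T^s\nu$ satisfy $M_L(T^s\nu)\le CK^L\delta^{-L/2R}$ uniformly in $s$. Applying (12) and (20) to $\phi\,T^s\nu$ gives

$$\Big|\int\phi(x^s)\phi(x^{s+t})\,d\nu\Big|\le C'(K\delta^{1/2})^t .$$

The sum of the first $n$ values of $\phi$ along an orbit therefore has second moment $O(n)$. By Borel–Cantelli the averages tend to zero almost surely along the squares $n=k^2$, and by boundedness along all $n$. A countable dense family of functions completes the proof. ∎

The temporal rate is sharp up to the value of $K$. Already an uncoupled Bernoulli map with integer slope has $\langle x^0x^t\rangle-\frac14=a^{-t}/12$.

Fast decay of correlations does not make the invariant density featureless. Consider the chain (3) with $\varepsilon=1/2$, and put $n=a/4$. For odd $L$, take the staggered integer vector

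$$k_j=(-1)^j\max(L-|j|,0).$$

Then $(Ak)_j=n(k_{j-1}+2k_j+k_{j+1})$ equals $2n$ at $j=0$, equals $n$ at $j=\pm L$, and vanishes elsewhere. Since $A$ is symmetric and $\mu$ is invariant,

$$\mu\big(e^{2\pi ik\cdot x}\big)=\mu\big(e^{2\pi in(x_{-L}+2x_0+x_L)}\big).$$

The three sites are independent under $\mu^{\lfloor L/3\rfloor}$. By (18), the right side tends to $\hat\rho(2n)\hat\rho(n)^2$ as $L\to\infty$. Here $\rho$ is the one-site density of $\mu$ and $\hat\rho(s)=\int\rho(y)e^{2\pi isy}dy$.

Eqs. (8) and (11) with $W=\{0\}$ give $\operatorname{Var}(\rho-1_I)\le K/a$. Integration by parts then gives $\pi s|\hat\rho(s)|=|\sin\pi s|+O(1/a)$ for $s>0$. Thus, along odd $L$,

$$\lim_{L\to\infty}\big|\mu(e^{2\pi ik\cdot x})\big|=\frac{|\sin2\pi n|\sin^2\pi n+O(1/a)}{2\pi^3n^3}. \tag{21}$$

If $|\sin(\pi a/2)|>K/a$, both $\hat\rho(2n)$ and $\hat\rho(n)$ are nonzero, and so is this limit. The staggered structure that [4] found on finite rings therefore has a counterpart on the infinite chain, as long-range order of a string observable.

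Since $k_0=L$, we also have $M_L(\mu)\ge2\pi L|\mu(e^{2\pi ik\cdot x})|$, which tends to infinity along odd $L$. By uniqueness, *this chain has no invariant probability measure with $\sup_LM_L<\infty$.* Theorem 1 thus cannot hold within the space of measures used at weak coupling.

### D. The Finite Lattice

We now place the Bernoulli lattice (2) on the torus $\Lambda=(\mathbb Z/N\mathbb Z)^d$ and call the resulting map $T_N$. Its invariant measures can be singular [4], and the argument above no longer applies once the light cone wraps around. Nevertheless the local statistics stay close to $\mu$ for all time. Set

$$\beta=\frac1{4dR\sqrt\kappa},\qquad \eta=\frac{\beta}{4\pi(R+1)},\qquad M(\nu)=\max_{i\in\Lambda}V_i(\nu;\Lambda).$$

**Theorem 3.** *Let $a\ge a_0(d,R)$ and $1\le L\le\eta N$. For every probability measure $\nu$ on $I^\Lambda$ with $M(\nu)<\infty$ and every $t\ge0$,*

$$\|T_N^t\nu-\mu\|_{B_L}\le K^L\Big[(K/a)^tM(\nu)+(K/a)^{\lfloor\eta N\rfloor}\Big]. \tag{22}$$

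*For Lebesgue-almost every initial state, every weak limit point $\mu'$ of the empirical measures $t^{-1}\sum_{s<t}\delta_{x^s}$ satisfies*

$$\|\mu'-\mu\|_{B_L}\le K^L(K/a)^{\lfloor\eta N\rfloor}. \tag{23}$$

The idea is to control the variation only along strongly expanded Fourier modes, and to show that these modes can imitate any vector on a box.

*Step 1: the expanded modes.* Let $\hat c(q)=\sum_uc_ue^{-iq\cdot u}$. Let $E$ be the space of real vectors on $\Lambda$ whose Fourier transform is supported where $|\hat c|^2\ge1/(4\kappa)$.

Fix a smooth function $\vartheta$ with $\vartheta(y)=1/y$ for $y\ge1/(4\kappa)$. The derivatives of $\overline{\hat c}\,\vartheta(|\hat c|^2)$ up to order $d+1$ are bounded by $K$, so its Fourier coefficients have $\ell^1$ norm at most $K$. Periodizing them gives a real convolution operator $\Gamma$ on $\Lambda$ with

$$\Gamma E\subset E,\qquad \Phi\Gamma v=v\quad(v\in E),\qquad \|\Gamma v\|_1\le K\|v\|_1. \tag{24}$$

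*Step 2: interpolation.* We claim that for each integer $1\le\ell\le\beta N/2\pi$ there is $v\in E$ with

$$v_0=1,\qquad v_u=0\quad(0<|u|\le\ell),\qquad \|v\|_1\le K^\ell. \tag{25}$$

Let $m=\lfloor\beta N/2\pi\rfloor$ and $\omega=2\pi\lfloor m/\ell\rfloor/N$, so that $\beta/4\le\omega\ell\le\beta$. On $\mathbb Z/N\mathbb Z$ define

$$Y(y)=\Big|\frac1{m+1}\sum_{k=0}^me^{2\pi iky/N}\Big|^2,\qquad Z(y)=\prod_{k=1}^\ell\frac{\cos\omega y-\cos\omega k}{1-\cos\omega k}.$$

Both functions equal $1$ at the origin and contain only frequencies in $[-\beta,\beta]$. The function $Z$ vanishes at $\pm1,\dots,\pm\ell$. Parseval's identity and the inequality $1-\cos\theta\ge2\theta^2/\pi^2$ for $|\theta|\le\pi$ give

$$\|Y\|_1=\frac N{m+1}\le\frac{2\pi}\beta,\qquad |Z|\le\frac{(\pi/\omega)^{2\ell}}{(\ell!)^2}\le\Big(\frac{4e\pi}\beta\Big)^{2\ell}.$$

Again by Parseval, some wavevector $q_0$ of the torus has $|\hat c(q_0)|^2\ge\sum c_u^2\ge1/\kappa$. Take

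$$v_u=\cos(q_0\cdot u)\prod_{\alpha=1}^dY(u_\alpha)Z(u_\alpha).$$

Its wavevectors lie within $2\beta$ of $\pm q_0$ in each coordinate. There $|\hat c|\ge\kappa^{-1/2}-2\beta dR=\frac12\kappa^{-1/2}$. Hence $v\in E$, which proves (25).

Define

$$U(\nu)=\sup\{V_v(\nu):v\in E,\ \|v\|_1\le1\}\le M(\nu).$$

For $i\in B_{L'}$, the translate by $i$ of the vector (25) with $\ell=2L'$ agrees with $e_i$ on $B_{L'}$. Consequently

$$M_{L'}(\nu)\le K^{L'}U(\nu)\qquad(1\le L'\le\beta N/4\pi). \tag{26}$$

*Step 3: a bound uniform in time.* Let $x$ have law $\nu$, with $U(\nu)<\infty$. By (24) and (25), for each $j$ there is $w\in E$ with $(Aw)_j=1$ and $\|w\|_1\le K/a$. The variable $(Ax)_j$ therefore has a density $g$ with $\operatorname{Var}g\le(K/a)U(\nu)$. The density of $(T_Nx)_j$ is

$$\sum_{k\in\mathbb Z}g(y+k)\le1+\operatorname{Var}g\le1+(K/a)U(\nu)=:D .$$

Now let $v\in E$ and $w=a^{-1}\Gamma v$, and extend $T_N$ to $\mathbb R^\Lambda$ by (2). We have $T_N(x+sw)=T_Nx+sv$ unless some coordinate of the right side leaves $[0,1)$. That event has probability at most $s\|v\|_1D$. Hence

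$$\|\tau_{sv}T_N\nu-T_N\nu\|\le\|\tau_{sw}\nu-\nu\|+2s\|v\|_1D,$$

and so

$$U(T_N\nu)\le(K/a)U(\nu)+2. \tag{27}$$

Since $K/a\le1/2$, iteration gives $U(T_N^t\nu)\le(K/a)^tU(\nu)+4$.

*Step 4: comparison with the infinite lattice.* Let $s\le\eta N$, so that $L+Rs\le\beta N/4\pi$. The state in $B_L$ after $s$ steps is the same function of the state in $B_{L+Rs}$ on both lattices. Extend the marginal on $B_{L+Rs}$ to $X$ by Lebesgue measure. Then (12) and (26) give, for any probability measure $\nu'$ on $I^\Lambda$,

$$\|T_N^s\nu'-\mu\|_{B_L}\le K^L(K/a)^sU(\nu'). \tag{28}$$

Taking $s=\min(t,\lfloor\eta N\rfloor)$ and $\nu'=T_N^{t-s}\nu$, and noting that $M(\nu)\ge2$, proves (22).

*Step 5: individual orbits.* Put $s=\lfloor\eta N\rfloor$ and $\Delta=6K^L(K/a)^s$, with $K$ as in (28). Let $\phi$ be a real Lipschitz function on $B_L$ with $|\phi|\le1$. Write $\tilde\phi=\phi-\mu(\phi)$ and $g=1+\lambda\tilde\phi$, where $\lambda>0$ is small.

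By (27) and (28), a probability measure $\nu'$ with $U(\nu')\le6$ satisfies $U(T_N^s\nu')\le5$ and $T_N^s\nu'(g)\le1+\lambda\Delta$. By (20), the normalization of $g\,T_N^s\nu'$ again has $U\le6$, provided $\lambda$ is small enough in terms of $\phi$. Every image of Lebesgue measure under $T_N^r$ has $U\le4$. Induction therefore gives, for all $r\ge0$,

$$\int\prod_{k=1}^n g(x^{r+ks})\,dx^0\le(1+\lambda\Delta)^n .$$

By Markov's inequality and Borel–Cantelli, almost surely

$$\limsup_{n\to\infty}\frac1n\sum_{k=1}^n\log g(x^{r+ks})\le\lambda\Delta .$$

For $\lambda\le1/4$ we have $\log g\ge\lambda\tilde\phi-4\lambda^2$. Average over $r=0,\dots,s-1$ and let $\lambda\to0$ along a sequence. It follows that the upper time average of $\tilde\phi$ is at most $\Delta$ almost surely. Using a countable family of $\phi$ that is dense in the unit ball of continuous functions gives (23). ∎

## IV. DISCUSSION

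For slopes above a threshold $a_0(d,R)$, the Bernoulli lattice has a single natural phase at every real coupling of range $R$. Its invariant density is given by the convergent approximations (18), and its correlations obey (19). By Theorem 3, the limits of long time and large size can be taken in either order. None of this requires integer coefficients or hyperbolicity. Theorems 1 and 2 also cover the nonlinear maps of Section II. In particular, replacing a mixing, piecewise expanding map by a fixed high iterate excludes a phase transition at all diffusive coupling strengths simultaneously.

The closest earlier theorem is that of Keller and Liverani [3], which builds on [7] and is extended in [8]. It requires a coupling close to the identity. It also allows slowly mixing local maps and nonlinear couplings, so neither result contains the other. The same holds for the smooth theory [2,9] and for lattices with strong but rare collisions [10]. At strong coupling, rigorous work has produced specially designed examples with phase transitions [11–13] and results on finite networks [14]. We know of no earlier uniqueness theorem that covers all strengths of the diffusive coupling at non-integer coefficients. The example of Bardet and Keller [12] has a mixing local map with large slope and two phases, so expansion and mixing alone cannot replace (4).

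We have borrowed from [3] the directional variations of measures and the decomposition into pieces with one vanishing marginal. The choice of a dominant monomial in (7) is the lopsidedness criterion from the theory of amoebas [15]. Exponential weights are a standard tool for convective problems [16]. The use of an extreme site of the neighborhood has a discrete analogue in permutive cellular automata [17]. The new ingredients are the weighted defect estimate (14), in which the cost of inverting a singular coupling telescopes along paths, and the estimates (26) and (27) for finite lattices. Exponential convergence with size was observed numerically, for lattices with noisy boundaries, in [18].

Several questions remain open. The threshold $a_0$ can be extracted from the proofs, but it is large, and we have not optimized it. We say nothing about non-integer couplings at moderate slopes, whereas the integer solution of [4] needs no large slope.

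Theorem 3 uses the constant slope of the Bernoulli map, since a variable slope mixes Fourier modes. It would be interesting to have a finite-size estimate under (4) alone. The theorem also does not assert that the finite lattice has a unique physical measure, only that all typical orbits have nearly the same local statistics.

Finally, the string order (21) comes from a zero of (3) at $q=\pi$. One may ask what takes its place when the zero lies at an irrational multiple of $\pi$.
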